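# Realising prescribed angles: how much do higher dimensions help?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any $2m-4$ angles can be realised by $m\ge5$ points in the plane. Balister, Bollobás, Füredi, Leader and Walters proved this, and showed that some sets of $2m-3$ angles cannot be realised by $m$ points in any dimension. We prove a sharp quantitative form of their theorem. If the angles stay at least $e^{-L}$ away from $0$ and $\pi$, where $L\ge m^3$, then higher dimensions gain $\Theta(m\log m/\log L)$ angles, rounded down. The dependence of the leading term on the dimension becomes bounded at $L=m^{2+o(1)}$. We also answer three of their four questions. In particular, in every fixed dimension, random angles attain the degrees-of-freedom bound exactly with high probability.

## 1. Introduction

A point set *realises* $\theta\in(0,\pi)$ if $\angle abc=\theta$ for three of its points. Füredi and Szigeti asked how many points are needed to realise a given set of angles (see [2]). Throughout, the prescribed angles are distinct. For $m\ge d$, a count of degrees of freedom shows that $m$ points in $\mathbb R^d$ realise at most
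$$N_d(m)=dm-\binom{d+1}2-1$$
generic angles.

The best previous results known to me are those of Balister, Bollobás, Füredi, Leader and Walters [2].

* **(A)** For $m\ge5$, any $2m-4$ angles are realised by $m$ points in the plane.
* **(B)** (Their main theorem.) Some set of $2m-3$ angles is not realised by $m$ points in any dimension.
* **(C)** Any $n$ angles in $[\varepsilon,\pi-\varepsilon]$ are realised by $n/d+O_{d,\varepsilon}(1)$ points in $\mathbb R^d$.
* **(D)** For almost every set of $2m-4$ angles, the number of planar $m$-point realisations, up to similarity, lies between roughly $m!$ and $m^{10m}$.

The angles in (B) are extremely close to $0$ or $\pi$. No estimate is given in [2] for how close, or for the constant in (C).

Let $F_d(m,L)$ be the largest $n$ such that every set of $n$ angles in $[e^{-L},\pi-e^{-L}]$ is realised by $m$ points in $\mathbb R^d$. Write $F_\infty$ when the dimension is unrestricted. Then (A) and (B) say that $F_\infty(m,L)=2m-4$ for all sufficiently large $L$. Our main theorem contains this statement and determines the order of the excess over $2m-4$.

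**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $m\ge5$ and $L\ge m^3$,
$$2m-4+\Big\lfloor c\,\frac{m\log m}{\log L}\Big\rfloor\le F_3(m,L)\le F_\infty(m,L)\le 2m-4+C\,\frac{m\log m}{\log L}.$$
Moreover, $F_\infty(m,L)=2m-4$ for $L\ge(4m)^{8m}$.

Thus the least $L$ admitting an example as in (B) is $m^{\Theta(m)}$. The next theorem locates the point at which a dimension-free linear bound first appears.

**Theorem 2.**

(a) For $d\ge2$ and $L\ge1$, we have $F_d(m,L)\ge dm-O_d(\sqrt L)$.

(b) For fixed $\alpha>2$, we have $F_\infty(m,m^\alpha)\le\big(2\frac{\alpha+2}{\alpha-2}+o(1)\big)m$.

By (b), the exponent $1/2$ in (a) cannot be replaced by a smaller one valid for all $d$.

Next we remove the loss in (C) entirely.

**Theorem 3.** For $d\ge2$ and $0<\gamma<\pi/2$ there is $C=C(d,\gamma)$ with the following property. Let $L\ge1$, and let $\Theta\subset[e^{-L},\pi-e^{-L}]$ be a set of $N_d(m)$ angles, at least $CL$ of which lie in $[\gamma,\pi-\gamma]$. Then $\Theta$ is realised by $m$ points in $\mathbb R^d$. In particular, for large $m$:

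(a) for fixed $d$ and $\varepsilon$, any $N_d(m)$ angles in $[\varepsilon,\pi-\varepsilon]$ are realised by $m$ points in $\mathbb R^d$;

(b) for fixed $d$, a set of $N_d(m)$ independent uniform angles is so realised with probability at least $1-e^{-c_dm}$, where $c_d>0$.

Part (b) answers Question 1 of [2], called there the main question. Part (a) answers Question 3. Proposition 6 shows that $CL$ cannot be replaced by $o(L/\log L)$ when $d\ge3$.

Finally, we close the gap in (D), answering Question 4 for almost all sets of angles.

**Theorem 4.** Let $m\ge5$. If $2m-4$ angles have algebraically independent cosines, then they have $m^{5m}e^{O(m)}$ planar $m$-point realisations up to similarity.

Question 2 of [2], in which $d=m-1$, is not settled here.

We write $\bar\theta=\min(\theta,\pi-\theta)$. Constructed points that happen to coincide are counted with multiplicity, which only overestimates their number.

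## 2. Upper bounds

We use the following form of Warren's theorem [4, Theorem 6.2.1]. If $M\ge\nu\ge2$, then $M$ real polynomials of degree at most $D$ in $\nu$ variables have at most $(50DM/\nu)^\nu$ sign patterns in $\{-,0,+\}^M$. Counting configurations by sign patterns is a standard method (see [1]). The idea of projecting randomly to the plane comes from [2].

**Proposition 5.** Let $m\ge5$, $\nu=2m-4$ and $J=\lfloor L/(21\log m)\rfloor$. If $J>m^2$, then
$$F_\infty(m,L)\le\nu+\nu\,\frac{\log(200m^4)}{\log(J/m^2)}.\tag{1}$$

*Proof.* Put $K=m^7$. For $1\le j\le J$ let
$$\theta_j=\arcsin K^{-3j}\ge e^{-L},\qquad I_j=(K^{-3j-1},K^{-3j+1}).$$
For a planar $m$-point set $P$, let $T(P)$ be the set of $j$ such that some angle of $P$ has its sine in $I_j$.

*Projection.* Take $m$ points in any dimension, and map them to the plane by a matrix $G$ with independent standard Gaussian entries. For each pair put $X_{ab}=|G(a-b)|^2/(2|a-b|^2)$. For each non-collinear triple let $X_{abc}$ be the factor by which $G$ multiplies its area.

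All these variables are exponential with mean $1$. For $X_{abc}$ this holds because a $2\times2$ Gaussian determinant has characteristic function $1/(1+t^2)$. There are at most $m^3/6$ variables, and each lies outside $[m^{-3},m^3]$ with probability at most $2m^{-3}$. So for some $G$ they all lie in this interval.

This $G$ multiplies $\sin\angle abc$ by $X_{abc}/(2\sqrt{X_{ab}X_{bc}})\in(1/K,K)$. Hence the image $P$ satisfies $j\in T(P)$ whenever the original set realises $\theta_j$.

*Each $T(P)$ has at most $m^2$ elements.* Fix a vertex $b$. The function $(a,c)\mapsto\sin\angle abc$ satisfies the triangle inequality. For every $j$ occurring at $b$, choose one pair $ac$ witnessing it. These pairs form a forest: in a cycle, the largest value would exceed $K$ times each of the fewer than $m$ others. So fewer than $m$ indices occur at $b$.

*There are few sets $T(P)$.* Fix two points by a similarity, leaving $\nu$ coordinates. Then $T(P)$ is determined by the signs of the quartics
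$$\det(a-b,c-b)^2-t^2|a-b|^2|c-b|^2,$$
where $t$ runs over the endpoints of the $I_j$. There are at most $m^3J$ of these. Since $\nu\ge m$, there are at most $(200m^2J)^\nu$ sets $T(P)$.

Now let $n=F_\infty(m,L)$. Every tuple in $\{1,\dots,J\}^n$ has all its entries in some $T(P)$. Hence $J^n\le(200m^2J)^\nu m^{2n}$, which rearranges to (1). ∎

Taking $L=m^\alpha$ gives Theorem 2(b). If $L\ge(4m)^{8m}$, then $J/m^2>(200m^4)^\nu$, so $F_\infty(m,L)<\nu+1$. With (A), this gives the last assertion of Theorem 1.

If $L\ge m^3$ and $L$ exceeds an absolute constant, then $J/m^2\ge L^{1/4}$, and (1) gives the upper bound of Theorem 1. In the remaining cases $m$ and $L$ are bounded, and the trivial bound $F_\infty\le m^3$ suffices.

**Proposition 6.** Let $d\ge3$, let $m$ be large, and put $N=N_d(m)$ and $\epsilon=m^{-7N}/10$. Some set consisting of $\pi-\epsilon$ and $N-1$ angles in $[1,2]$ is not realised by $m$ points in $\mathbb R^d$.

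*Proof.* Suppose a configuration has $\angle abc=\pi-\epsilon$, and scale it so that $|a-b|=1$. Choose $\Delta$ with $|\Delta|\le\epsilon$ such that $a+\Delta$ lies on the line $bc$. The map
$$x\mapsto x+\max(0,1-|x-a|)\Delta$$
fixes $b$ and $c$, and changes each difference vector $u$ by at most $\epsilon|u|$. So it changes every angle by at most $4\epsilon$.

Normalise the images of the $m-1$ points other than $a$ by a similarity: put $b=0$, $c=e_1$, the next point in $\operatorname{span}(e_1,e_2)$, and so on. They are then described by $N_d(m-1)$ coordinates. The image of $a$ needs one more, making $N-d+1\le N-2$ in all.

Let $Q=m^{7N}$ and $\theta_j=1+j/Q$ for $1\le j\le Q$. The set of $j$ for which the image has an angle within $4\epsilon$ of $\theta_j$ has at most $m^3$ elements. It is determined by the signs of at most $2m^3Q$ polynomials of degree at most $4$. So at most
$$(400m^3Q)^{N-2}m^{3(N-1)}<Q^{N-1}$$
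of the $(N-1)$-tuples of $\theta_j$'s can be realised together with $\pi-\epsilon$. Take a tuple that cannot, and replace any repeated entries by new angles in $[1,2]$. ∎

## 3. One point for $d$ angles

For a point $a\in\mathbb R^d$ and a unit vector $v$, the *$\theta$-cone* with apex $a$ and direction $v$ is $\{x\ne a:\angle(x-a,v)=\theta\}$. It is *based on* a set $S$ if $a\in S$ and $v$ points from $a$ to another point of $S$. In that case, adding any point of the cone to $S$ realises $\theta$.

Let $h(x)$ be the distance from $x$ to the axis $a+\mathbb Rv$, and put
$$g(x)=h(x)\cos\theta-\langle x-a,v\rangle\sin\theta=|x-a|\sin\big(\angle(x-a,v)-\theta\big).$$
Off the axis, the cone is the zero set of $g$, and the Hessian of $g$ has norm at most $1/h$. Replacing $(v,\theta)$ by $(-v,\pi-\theta)$ gives the same cone and negates $g$.

Call the cone *$(r,\epsilon,k)$-good at $z$* if, for one choice of sign,
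$$h(z)\ge r,\qquad |g(z)|\le\epsilon,\qquad|\pm\nabla g(z)-e_k|\le\frac1{4\sqrt d}.$$

**Lemma 7.** Let $0<\epsilon\le r/(8d)$. Suppose that for each $k=1,\dots,d$ we have a cone that is $(r,\epsilon,k)$-good at $z$. Then these cones have a common point within $2\sqrt d\,\epsilon$ of $z$.

*Proof.* Let $g_k$ be the corresponding functions, taken with the appropriate signs. On the cube $z+[-2\epsilon,2\epsilon]^d$, the distance to every axis is at least $r/2$. By Taylor's theorem, on this cube
$$|g_k(x)-(x-z)_k|\le\epsilon+\epsilon/2+4d\epsilon^2/r\le2\epsilon.$$
So $x\mapsto x-(g_1(x),\dots,g_d(x))$ maps the cube to itself. By Brouwer's theorem it has a fixed point. ∎

We shall use the following standard cones. Put
$$\mathbf 1=(1,\dots,1),\qquad w_k=\frac{\mathbf 1-e_k}{\sqrt{d-1}},\qquad\eta_d=\frac1{8\sqrt d}.$$
For $0<\eta\le\eta_d$ let
$$\psi(\eta)=\frac{\sin\eta}{\cos\eta+\sqrt{d-1}\sin\eta}\in[\eta/2,\eta].$$
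Consider the $\eta$-cone with apex $Tw_k$ and direction $-w_k$, where $T>0$. It is based on $\{0,Tw_k,2Tw_k\}$ both as an $\eta$-cone and as a $(\pi-\eta)$-cone. At $z=t\mathbf 1$ with $t>0$, the component of $z$ perpendicular to the axis is $te_k$. Hence
$$h(z)=t,\qquad|g(z)|\le\sqrt d\,|t-T\psi(\eta)|,\qquad|\nabla g(z)-e_k|\le\eta\le\frac1{8\sqrt d}.\tag{2}$$

The next proposition implies Theorem 2(a). It uses the familiar square-root-size additive basis of an interval (compare [3]).

**Proposition 8.** Suppose $n$ angles $\theta$ have $\log\bar\theta$ in an interval of length $W\ge1$. Then they are realised by $n/d+O_d(\sqrt W)$ points in $\mathbb R^d$.

*Proof.* Realise the angles with $\bar\theta>\eta_d$ separately, using (C). Fix $\zeta=\zeta(d)>0$ with $\sqrt d(e^\zeta-1)\le1/(8d)$, and let $q=\lceil\sqrt W\rceil$. For each remaining angle write
$$\lfloor\zeta^{-1}\log\psi(\bar\theta)\rfloor=i-qj,\qquad i,j\in\mathbb Z,\quad0\le i<q.$$
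Only $O_d(\sqrt W)$ values of $j$ occur. Place the origin, and the points $Tw_k$ and $2Tw_k$ for all $k$ and all the corresponding $T=e^{\zeta qj}$.

Take any $d$ angles with the same $i$, and put $t=e^{\zeta i}$. Each has $T\psi(\bar\theta)/t\in[1,e^\zeta)$ for its own $T$. By (2), the $k$th angle has a cone, based on the placed points, that is $(t,t/(8d),k)$-good at $t\mathbf 1$. By Lemma 7, one further point realises all $d$ angles.

At most $q$ groups are incomplete. Each of these also costs one point, as we may repeat an angle. ∎

## 4. The lower bound in Theorem 1

Put $X=m\log m/\log L\le m/3$. If $cX<1$, the bound is (A). By taking $c$ small, we may therefore assume that $X$, and hence $m$, exceeds any given absolute constant. Terms $o(1)$ tend to zero uniformly as $m\to\infty$.

Let $\Theta\subset[e^{-L},\pi-e^{-L}]$ have $n=2m-4+\lfloor cX\rfloor$ elements. If $p$ points realise $q$ members of $\Theta$, say that they *save* $q/2-p$. It suffices to save $c_1X$ in $\mathbb R^3$, for an absolute constant $c_1>0$. Indeed, by (A) the other angles need at most $(n-q)/2+5$ points. The total is then at most $n/2-c_1X+5\le m$ when $c$ is small.

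We shall find many approximate multiplicative relations among the angles. Each relation gives a planar construction that uses two angles per point and supplies a good cone for a spare angle. Three such cones then meet in one point.

### 4.1 Preparing the angles

Let $M=\lfloor m/8\rfloor$. List $\Theta$ in decreasing order of $\bar\theta$, and let $\Theta_1,\dots,\Theta_4$ be the first four blocks of $2M$ angles.

If $\log\bar\theta$ varies by at most $m$ on $\Theta_1$ or on $\Theta_3$, then Proposition 8 saves $M/3-O(\sqrt m)$, which is enough. Assume that it varies by more than $m$ on both.

Call the members of $\Theta_2$ *data angles*. Let $\tau_1\ge\dots\ge\tau_{2M}=\tau$ be their values of $\tan\bar\theta$. Then $\tau_1=o(1)$ and $\tau\ge e^{-L}$.

Every member of $\Theta_4$ has
$$\bar\theta\le\xi:=\tau e^{-m}.$$
Choose $M$ of them that are all acute or all obtuse, and call these *incidence angles*. Put $\kappa=1$ in the acute case and $\kappa=-1$ in the obtuse case.

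For $1\le i\le M$ let $\lambda_i=\log(\tau_{2i-1}/\tau_{2i})\ge0$. Then
$$\sum_i\lambda_i\le\log(1/\tau)\le L.\tag{3}$$
Put $s=\lceil3\log L/\log m\rceil$, so that $s\le4m/X\le M/4$.

**Claim.** Every set of at least $M/2$ indices supports a nonzero integer vector $(c_i)$ with at most $2s$ nonzero entries, with $|c_i|\le s$, and with
$$\sum_ic_i\lambda_i=o(1).\tag{4}$$

This is the pigeonhole argument of Siegel's lemma. There are at least $(M/4)^s\ge m^{s/2}\ge L^{3/2}$ tuples $(i_1,\dots,i_s)$ of distinct indices from the set. Their sums $\sum_tt\lambda_{i_t}$ lie in $[0,sL]\subset[0,L^{4/3}]$. So two of the sums differ by at most $2L^{-1/6}$. Subtracting them proves the claim.

### 4.2 The frame and the basic step

In a plane, place a *frame* of ten points:
$$o=(0,0),\qquad o'=(-1,0),\qquad o'+\kappa(1,0),\qquad o'+\kappa(1,1),$$
and the *far points* $Ru$ for the six *frame directions* $u=\pm(1,0),\pm(0,1),\pm(1,-1)$.

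The estimates below confine all other points to a disc whose radius does not depend on $R$. Take $R$ so large that, from anywhere in this disc, the direction to $Ru$ is within $\xi$ of the direction $u$.

If the ray from a placed point $a$ to another placed point is rotated about $a$ through $\pm\theta$, then any point on the resulting open ray realises $\theta$. We can therefore spend

* an incidence angle, to draw a ray from $a$ within $2\xi$ of any frame direction;
* an incidence angle, to draw a ray from $a$ within $\xi$ of the direction $\kappa(b-a)$, for any placed point $b\ne a$;
* the data angle belonging to $\tau_i$, to draw a ray from $a$ within $\xi$ of either direction $\pm(1,-\tau_i)$.

A *step* with centre $z\in\{o,o'\}$ passes from a point $a$ to the intersection $a'$ of such a ray from $z$ and such a ray from $a$. The new point realises two angles, and we always spend unused ones.

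Every step below is modelled on a right triangle whose angles are all at least $\tau/4$. The directions of $za$ and of the two rays are within $2\xi$ of the directions of the corresponding sides of the model. Errors in direction do not accumulate, since $za'$ lies along the ray just drawn from $z$. As $\xi/\tau=e^{-m}$, the two rays do meet, and the sine rule gives
$$\frac{|a'-z|}{|a-z|}=(\text{its value in the model})\cdot(1+O(e^{-m})).\tag{5}$$

### 4.3 The gadget of a relation

Fix a vector $(c_i)$ as in the claim. List its support as $i_1,\dots,i_r$ in decreasing order of $|c_i|$, and let $B=\max|c_i|$. Let $\rho\in[e^{-1/100},e^{1/100}]$ be a parameter.

We evaluate $\rho^B\exp(\sum c_i\lambda_i)$ geometrically. The multiplications are in the manner of von Staudt, and the factors are grouped as in Yao's method for evaluating powers [5].

*First stage, with centre $o$.* Start from a temporary point $(0,\rho)$. For $i=i_1,\dots,i_r$ in turn, take two steps modelled on
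$$(0,y)\to(y/\tau',0)\to(0,y\tau''/\tau').$$
Here $(\tau',\tau'')=(\tau_{2i},\tau_{2i-1})$ if $c_i>0$, and the two are interchanged if $c_i<0$. The rays from $o$ use incidence angles. The other two rays use the two data angles of index $i$.

After $j$ such double steps, the model height is
$$y_j=\rho\exp\Big(\sum_{l\le j}\operatorname{sgn}(c_{i_l})\lambda_{i_l}\Big),$$
which lies in $[\rho\tau,\rho/\tau]$ by (3). By (5), the actual point $W_j$ has height $y_j(1+O(me^{-m}))$ and first coordinate $O(\xi/\tau)$. So $W_j-o'$ has direction $(1,\sigma_j)$, where
$$\sigma_j=y_j(1+O(me^{-m}))\in[\tau/2,2/\tau].$$

*Second stage, with centre $o'$.* Start from the frame point $o'+\kappa(1,0)$. For $b=1,\dots,B$, let $j(b)=|\{i:|c_i|\ge b\}|$ and $\sigma=\sigma_{j(b)}$. Take three steps modelled, in coordinates centred at $o'$, on
$$\kappa(t,0)\to\kappa(t,\sigma t)\to\kappa(0,\sigma t)\to\kappa(\sigma t,0).$$
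All six rays use incidence angles. The ray from $o'$ modelled on the direction $\kappa(1,\sigma)$ is drawn using $W_{j(b)}$. The other five are modelled on frame directions.

*Closing up.* The final point $Z$ depends continuously on $\rho$. It lies on a ray $\ell$ from $o'$ that does not depend on $\rho$ and has direction within $2\xi$ of $\kappa(1,0)$. The index $i$ contributes to exactly $|c_i|$ of the numbers $y_{j(b)}$. So (4) and (5) give
$$\log|Z-o'|=\sum_{b=1}^B\log y_{j(b)}+o(1)=B\log\rho+o(1).$$

Spend one more incidence angle on a ray from $o'+\kappa(1,1)$ with direction close to $-\kappa(0,1)$. It crosses $\ell$ at distance $1+o(1)$ from $o'$. By the intermediate value theorem, we can choose $\rho$ so that $Z$ is this crossing point. Then $Z$ realises one additional angle.

Now delete the temporary point $(0,\rho)$. This loses only the first data angle $\theta^*$, which we call the *spare angle*. What remains is a gadget of $p=2r+3B\le7s$ points that, with the frame, realises $2p$ angles other than $\theta^*$. It uses at most $2s$ indices and at most $15s$ incidence angles.

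*The spare cone.* Put $\tau^*=\tan\bar\theta^*=o(1)$. The first point constructed is
$$P=\big((1+o(1))\rho/\tau^*,\ o(1)\big).$$
Together with one of the far points $\pm R(1,0)$, it gives a $\theta^*$-cone based on the placed points. Viewed as a $\bar\theta^*$-cone, this has apex $P$ and direction within $\xi$ of $(-1,0)$. Since $\xi|P|=o(1)$, at the point $(0,1)$ it satisfies
$$h=1+o(1),\qquad g=1-\rho+o(1),\qquad\nabla g=(0,1)+o(1).\tag{6}$$

### 4.4 Assembling the gadgets

Place three planes in $\mathbb R^3$, each with its own coordinates and frame. Arrange that their points $(0,1)$ coincide at a point $z$, and that their second coordinate directions are $e_1,e_2,e_3$ respectively.

Let $G=\lfloor M/(45s)\rfloor$. Build $G$ gadgets in each plane, always with unused indices and unused incidence angles. This is possible because we need at most $6sG\le M/2$ indices and at most $45sG\le M$ incidence angles in all.

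By (6), every spare cone from the $k$th plane is $(1/2,1/48,k)$-good at $z$. By Lemma 7, one new point realises three spare angles, one from each plane. Doing this $G$ times saves $G/2-30$, where the $30$ pays for the frames.

Since $s\le4m/X$ and $X$ is large, this saving is at least $c_1X$. This completes the proof of Theorem 1. ∎

## 5. A starting configuration with no loss

For $d=2$, Theorem 3 follows from (A). So let $d\ge3$ in this section and the next.

Let $P\subset\mathbb R^d$ be finite. An *$\alpha$-flex* of $P$ is an assignment of velocities to its points under which every angle equal to $\alpha$ has derivative zero. Call $P$ *$\alpha$-rigid* if it affinely spans $\mathbb R^d$ and every $\alpha$-flex is the restriction of an infinitesimal similarity $x\mapsto b+\mu x+\Omega x$, with $\Omega$ skew-symmetric.

**Lemma 9.** An $\alpha$-rigid set exists for every $\alpha\in(0,\pi)$.

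*Proof.* **The case $\alpha=\pi/2$.** Take $\{0,\pm e_1,\dots,\pm e_d\}$. Given a flex, subtract a translation so that $0$ is at rest. Write the velocity of $\pm e_i$ as $\pm v_i^\pm$.

The right angles at $0$ give $\langle v_i^\sigma,e_j\rangle+\langle v_j^{\sigma'},e_i\rangle=0$ for $i\ne j$ and all signs $\sigma,\sigma'$. So after subtracting an infinitesimal rotation we have $v_i^\sigma=\rho_i^\sigma e_i$.

The right angle subtended by $\pm e_i$ at $\sigma e_j$ gives $\rho_i^++\rho_i^-=2\rho_j^\sigma$. Hence all the $\rho_i^\sigma$ are equal, and the flex is a dilation.

**The case $\alpha\ne\pi/2$.** Let $z_1,\dots,z_d\in\mathbb R^{d-1}$ form a regular simplex of side $\tau=|\tan\alpha|$. Take the points
$$p_{t,i}=(t,z_i),\qquad t\in\{0,1,2,3\},\quad1\le i\le d.$$
They lie on $d$ parallel lines. Call $p_{t,i}$ *interior* if $t\in\{1,2\}$, and call the segments $p_{t,i}p_{t\pm1,j}$ with $j\ne i$ *diagonals*. At an interior endpoint, a diagonal makes the angle $\alpha$ with one of the two directions of the line through that endpoint.

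Let a flex give $p_{t,i}$ the velocity $(a_{t,i},b_{t,i})\in\mathbb R\times\mathbb R^{d-1}$.

For $t=2,3$, the unit vector from $p_{1,i}$ towards $p_{t,i}$ has derivative $\big(0,(b_{t,i}-b_{1,i})/(t-1)\big)$. For each $j\ne i$, both these unit vectors make the angle $\alpha$ with the same diagonal to line $j$. So their derivatives have the same inner product with $(0,z_j-z_i)$. The vectors $z_j-z_i$ span $\mathbb R^{d-1}$, so the two derivatives are equal. Together with the symmetric argument at $p_{2,i}$, this gives
$$b_{t,i}=u_i+tv_i$$
for some vectors $u_i,v_i$.

Now work in the plane of lines $i$ and $j$, and let $n=(z_j-z_i)/\tau$. Within this plane, each diagonal turns at the same rate as the line through any of its interior endpoints. Every diagonal has an interior endpoint, and some have two. So both lines and all diagonals between them turn at a common rate
$$\omega=\langle v_i,n\rangle=\langle v_j,n\rangle.$$
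For the diagonal from $p_{t,i}$ to $p_{t+\sigma,j}$, where $\sigma=\pm1$, this says
$$\sigma\big(\langle u_j-u_i,n\rangle+\sigma\omega\big)-\tau(a_{t+\sigma,j}-a_{t,i})=(1+\tau^2)\omega.$$
Equivalently,
$$a_{t+\sigma,j}-a_{t,i}=\sigma\mu_{ij}-\omega_{ij},\tag{7}$$
where
$$\mu_{ij}=\frac{\langle u_j-u_i,z_j-z_i\rangle}{\tau^2}=\mu_{ji},\qquad\omega_{ij}=\langle v_i,z_j-z_i\rangle=\langle v_j,z_j-z_i\rangle=-\omega_{ji}.$$

Two applications of (7) give $a_{2,i}-a_{0,i}=2\mu_{ij}$. So all the $\mu_{ij}$ are equal, and after subtracting a dilation they vanish.

Take distinct $i,j,k$. Apply (7) along $i\to j\to k\to i$, alternating between levels $t$ and $t+1$ and starting at either level. This shows that both $a_{t+1,i}-a_{t,i}$ and its negative equal $-(\omega_{ij}+\omega_{jk}+\omega_{ki})$. Hence $a_{t,i}=a_i$ is independent of $t$, and $a_j-a_i=-\omega_{ij}$.

Distances along each line are therefore stationary. For $i\ne j$, the derivative of $\frac12|p_{s,j}-p_{t,i}|^2$ is
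$$(s-t)(a_j-a_i)+\tau^2\mu_{ij}+(s-t)\omega_{ij}=0.$$
So all distances in this spanning set are stationary, and the flex is an infinitesimal isometry. ∎

Say that $S$ is *$\delta$-dense* in the ball $B(y,r)$ if every point of the ball is within $\delta r$ of $S$.

**Lemma 10.** For $\gamma,\delta>0$ there is $K=K(d,\gamma,\delta)$ with the following property. Among any $K$ angles in $[\gamma,\pi-\gamma]$ there are, for some $k$, exactly $N_d(k)$ angles that can be realised by $k$ points forming a $\delta$-dense set in $B(0,1)$.

*Proof.* Fix $\alpha$. An infinitesimal similarity that vanishes on a hyperplane is zero. So the union of two $\alpha$-rigid sets sharing $d$ affinely independent points is $\alpha$-rigid.

Take an $\alpha$-rigid set $P$ and a full-dimensional simplex with vertices in $P$. Let $q$ be its centroid. There is $D$ such that every point $z$ with $|z-q|>D$ lies at distance at least $1$ beyond some facet hyperplane $H$. Reflecting $P$ and the simplex in $H$ reduces $|z-q|^2$ by $4\operatorname{dist}(z,H)\operatorname{dist}(q,H)$, which is at least a fixed positive amount.

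So finitely many reflections bring the centroid within $D$ of any given $z$. Consecutive copies of $P$ share a facet, so the union of the copies is $\alpha$-rigid. Do this, starting from $P$, for each $z$ in a finite $1$-net of a very large ball, and then rescale. We obtain an $\alpha$-rigid set $P_\alpha$ that is $\delta/2$-dense in $B(0,1)$.

Let $k=|P_\alpha|$. The infinitesimal similarities form a space of dimension $\binom{d+1}2+1$. So the differentials of the angles of $P_\alpha$ equal to $\alpha$ have rank $N_d(k)$. Choose $N_d(k)$ of these angles with independent differentials. By the submersion theorem there is an open interval $U_\alpha\ni\alpha$ such that any $N_d(k)$ angles in $U_\alpha$ are realised after moving each point by at most $\delta/2$.

Finitely many of the $U_\alpha$ cover $[\gamma,\pi-\gamma]$. The pigeonhole principle completes the proof. ∎

## 6. Proof of Theorem 3

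We may assume $\gamma\le\eta_d$. Call an angle *moderate* if it lies in $[\gamma,\pi-\gamma]$. Implied constants in this section depend only on $d$ and $\gamma$.

**Lemma 11.** There are $\beta\in(0,1/2]$ and $\delta_0\in(0,\beta/\sqrt d\,]$, depending only on $d$ and $\gamma$, with the following property. Let $S$ be $\delta$-dense in $B(z,r)$, where $\delta\le\delta_0$. Then for every moderate $\theta$ and every $k$, some $\theta$-cone based on $S$ is $(\beta r,\delta r/(8\sqrt d),k)$-good at $z$. Consequently, any $d$ moderate angles can be realised by adding one point within $\delta r/4$ of $z$.

*Proof.* Take $r=1$ and $\lambda=1/(64\sqrt d)$. Choose a unit vector $u_0\perp e_k$ and a point $a\in S$ within $\delta$ of $z-\lambda u_0$. For small $\delta$ we have $\lambda/2\le|z-a|\le2\lambda$.

Put $u=(z-a)/|z-a|$, and choose a unit vector $n\perp u$ with $n=e_k+O(\delta)$. The $\theta$-cone with apex $a$ and direction
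$$v^*=u\cos\theta-n\sin\theta$$
passes through $z$ and has $\nabla g(z)=n$.

Choose $b\in S$ within $\delta$ of $a+v^*/2$. The direction $v$ of $b-a$ makes an angle of at most $4\delta$ with $v^*$. For small $\delta$, the $\theta$-cone with apex $a$ and direction $v$ therefore satisfies
$$h(z)\ge\frac\lambda2\sin\frac\gamma2=:\beta,\qquad|g(z)|\le8\lambda\delta=\frac{\delta}{8\sqrt d},\qquad\nabla g(z)=e_k+O(\delta).$$
This proves the first assertion. The second follows from Lemma 7. ∎

Fix $\delta=\delta_0/(4\sqrt d)$, and let $\zeta>0$ be a small constant to be chosen below. We build a set $S$ in four steps. After the first step, every new point realises $d$ unused angles.

**Step 1: the start.** By Lemma 10 and rescaling, use $N_d(k_0)=O(1)$ moderate angles on $k_0$ points that are $\delta/3$-dense in $B(0,3)$. This set is $\delta$-dense in $B(y,1)$ for every $y$ in
$$Y=\{0\}\cup\{w_k,2w_k:1\le k\le d\}.$$

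**Step 2: refinement.** Suppose $S$ is $\delta$-dense in $B(y,r)$. For each $z\in B(y,r/2)$, it is then $2\delta$-dense in $B(z,r/2)$. By Lemma 11 we can spend $d$ moderate angles on a point within $\delta r/4$ of $z$.

Do this for all $z$ in a $(\delta r/4)$-net of $B(y,r/2)$ of size $O(1)$. Then $S$ becomes $\delta$-dense in $B(y,r/2)$.

Let $J$ be least with $2^{-J}\le\zeta e^{-L}$. By iterating, we spend $O(L)$ moderate angles and make $S$ $\delta$-dense in $B(y,2^{-j})$ for all $y\in Y$ and $0\le j\le J$.

**Step 3: the non-moderate angles.** Sort these into $O(L)$ classes according to
$$t\le\psi(\bar\theta)<(1+\zeta)t,$$
where $t$ is an integer power of $1+\zeta$ with $e^{-L}/4\le t\le\eta_d$. Pad each class with fewer than $d$ unused moderate angles, so that its size is divisible by $d$.

Fix a class and put $z=t\mathbf 1$. We claim that, for each $k$, every angle in the padded class has a cone based on $S$ that is $(\beta t,\beta t/(8d),k)$-good at $z$.

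For a moderate angle, choose $j$ with $2\sqrt d\,t\le2^{-j}<4\sqrt d\,t$. Then $0\le j\le J$ and $B(z,t)\subset B(0,2^{-j})$. So $S$ is $\delta_0$-dense in $B(z,t)$, and Lemma 11 gives the cone.

For a non-moderate angle, start from the standard cone with apex $w_k$. By (2) it has
$$h(z)=t,\qquad|g(z)|\le\sqrt d\,\zeta t,\qquad|\nabla g(z)-e_k|\le1/(8\sqrt d).$$
As a $\theta$-cone, it is defined by $w_k$ and one of the points $0$ and $2w_k$. Replace these two points by points of $S$ within $2^{-J}\le4\zeta t$ of them. The apex and the direction change by $O(\zeta t)$. So does the perpendicular vector from the axis to $z$, which was $te_k$. Hence $h(z)$ and $g(z)$ change by $O(\zeta t)$, and $\nabla g(z)$ changes by $O(\zeta)$, with constants independent of $\zeta$. Choosing $\zeta$ small proves the claim.

By Lemma 7, we can now realise each class $d$ angles at a time, using one point for each group.

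**Step 4: the remaining angles.** Steps 1–3 use $O(L)$ moderate angles, so they can be carried out if $C$ is large enough.

The angles that remain are moderate. Their number is divisible by $d$, because $N_d(m)-N_d(k_0)=d(m-k_0)$. Realise them $d$ at a time by applying Lemma 11 in $B(0,1)$. The total number of points is $k_0+(m-k_0)=m$. This proves the main assertion.

For (a), take $\gamma=\varepsilon$ and $L=\max(1,\log(1/\varepsilon))$.

For (b), take $\gamma=\pi/4$ and $L=m/(4C)$. By Chernoff's bound, at least $m/4$ of the angles lie in $[\pi/4,3\pi/4]$, except with exponentially small probability. The probability that some angle has $\bar\theta<e^{-L}$ is at most $dme^{-L}$. ∎

## 7. Proof of Theorem 4

Suppose that $k\ge5$ points in the plane realise $2k-4$ of the given angles. Normalise two of them to $(0,0)$ and $(1,0)$. By transcendence degree, the remaining $2k-4$ coordinates are algebraically independent, and no further given angle occurs.

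In particular, no three of the points are collinear, and all their distances and all their angles are distinct. So the set has no nontrivial symmetry. For $k=m$, each similarity class therefore corresponds to exactly $m!$ labelled classes.

**Upper bound.** Put $\nu=2m-4$. There are at most $m^{3\nu}$ ways to assign the angles to labelled triples. Each assignment gives $\nu$ equations of degree at most $4$ in $\nu$ unknowns:
$$\langle a-b,c-b\rangle^2=\cos^2\theta\,|a-b|^2|c-b|^2.$$

Suppose an assignment has a realisation. Then its $\nu$ squared cosines are algebraically independent rational functions over $\mathbb Q$. Their Jacobian is not identically zero, so it does not vanish at a point with algebraically independent coordinates. Every realisation is thus a nonsingular solution, and Bézout's theorem allows at most $4^\nu$ of them.

The number of classes is therefore at most $(4m^3)^\nu/m!=m^{5m}e^{O(m)}$.

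**Lower bound.** By (A), start with five points realising six of the angles. Suppose that $k<m$ points realise $2k-4$ of them. Any five points in general position contain a convex quadrilateral, so there are at least $\frac15\binom k4$ pairs of crossing segments $ab$, $cd$. Choose one such pair. Choose also an ordered pair $(\theta,\phi)$ of distinct unused angles, which can be done in at least $(m-k)^2$ ways.

We claim that there is a point $x$ such that $\theta$ is an angle of the triangle $abx$ and $\phi$ is an angle of the triangle $cdx$. The sets
$$U=\{x:\angle axb>\theta\},\qquad V=\{x:\angle cxd>\phi\}$$
are bounded Jordan domains, each bounded by two circular arcs. Both contain the crossing point.

If their boundaries meet, take $x$ on both. Otherwise the domains are nested, and by symmetry we may assume $a\in V$. A ray from $a$ at angle $\theta$ to $ab$ then meets $\partial V$, and we take $x$ there. In either case $x$ is a new point, because neither $\theta$ nor $\phi$ occurred before. This proves the claim.

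Continue until $k=m$, labelling the points in order of insertion. In the final set each given angle occurs at a unique triple. So the labelled similarity class determines all the choices made. The number of unlabelled classes is therefore at least
$$\frac1{m!}\prod_{k=5}^{m-1}\frac15\binom k4(m-k)^2=m^{5m}e^{O(m)}.\qquad∎$$
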